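\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bA{\mathbb{A}}
\def\bB{\mathbb{B}}
\def\bC{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bF{\mathbb{F}}
\def\bI{\mathbb{I}}
\def\bM{\mathbb{M}}
\def\bO{\mathbb{O}}
\def\bP{\mathbb{P}}
\def\bS{\mathbb{S}}
\def\ba{\boldsymbol{a}}
\def\bff{\boldsymbol{f}}
\def\bg{\boldsymbol{g}}
\def\bu{\boldsymbol{u}}
\def\bv{\boldsymbol{v}}
\def\bw{\boldsymbol{w}}
\def\bz{\boldsymbol{z}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Diver}{Div}
\DeclareMathOperator{\curl}{curl}
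\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{On the existence of three-dimensional flows of Giesekus fluids:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Giesekus model is one of the few classical viscoelastic rate-type models
known to admit long-time and large-data weak solutions in three dimensions.
We give a short and complete proof of this theorem of Bul\'{\i}\v{c}ek, Los
and M\'alek, with the same hypotheses and conclusions. The missing energy
equality is replaced by differentiation of a localized kinetic energy at almost
every time. The proof needs no Lipschitz truncation, no biting limits, no
pressure and no splitting of the velocity. It uses a single approximation,
in which the elastic equation is solved along particle paths.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Rate-type models describe a viscoelastic fluid by coupling the Navier--Stokes
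equations to a transport equation for the elastic stress. The latter has no
smoothing effect, and the main task of an existence theory is to exclude
oscillations of the stress. For the model of Giesekus \cite{Gie}, Masmoudi
\cite{Mas} proposed to write the stress as $\bF\bF^T$ and to show that
compactness of $\bF$ propagates in time. Bul\'{\i}\v{c}ek, Los, Lu and M\'alek
\cite{BLLM} turned this idea into an existence proof for planar flows, and
S\"uli and Trautwein \cite{ST} recovered their result through a numerical scheme.
Three-dimensional flows were treated by Bul\'{\i}\v{c}ek, Los and M\'alek
\cite{BLM}, whose convergence tool is also used in the recent extension
to heat-conducting fluids \cite{BLW}. Our purpose is to prove the main theorem of
\cite{BLM} by simpler means.

\medskip

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T\in(0,\infty)$ and
$Q_T:=(0,T)\times\Omega$. For constants $G,\tau,\rho,\nu>0$ and a force $\bff$,
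the problem consists of the equations
\begin{align}
\diver\bv&=0,\label{eq:first}\\
\rho\partial_t\bv+\rho\diver(\bv\otimes\bv)+\nabla p-\diver(2\nu\bD+G\bB)&=\bff,\\
\partial_t\bB+\Diver(\bB\otimes\bv)-\nabla\bv\bB-\bB(\nabla\bv)^T
+\tfrac1\tau(\bB^2-\bB)&=\bO,\\
\bB=\bF\bF^T,\qquad \det\bF&>0
\end{align}
in $Q_T$, where $2\bD:=\nabla\bv+(\nabla\bv)^T$, and of the conditions
\begin{equation}\label{eq:last}
\bv|_{(0,T)\times\partial\Omega}=\boldsymbol{0},\quad \bv(0)=\bv_0,\quad
\bF(0)=\bF_0,\quad \bB(0)=\bB_0:=\bF_0\bF_0^T.
\end{equation}
Smooth solutions obey the energy balance
\[
\frac{d}{dt}\int_\Omega\Big(\frac\rho2|\bv|^2+\frac G2(\tr\bB-3-\ln\det\bB)\Big)
+\int_\Omega\Big(2\nu|\bD|^2+\frac G{2\tau}|\bB-\bI|^2\Big)=\int_\Omega\bff\cdot\bv .
\]
In informal terms, the result reads as follows; see Theorem~\ref{thm:main} for
the exact statement.

\begin{thm*}
All data of finite energy give rise to a global-in-time weak solution of
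\eqref{eq:first}--\eqref{eq:last}.
\end{thm*}

Compactness of $\bF$ requires local information on the limit of the stress power
$(2\nu\bD+G\bB):\nabla\bv$ along an approximating sequence. In two dimensions
this comes from the energy equality, which is not available in three.
The remedy in \cite{BLM} is to split the velocity into solutions of two Stokes
problems, and to identify a biting limit by means of local pressures and parabolic
Lipschitz truncation. The solvability of the approximate problem, the positivity
of $\det\bF$ and the passage from $\bF$ to $\bB$ rest on further arguments from
\cite{BLLM}.

We start from the observation that, although $\bv$ cannot be used as a test
function on a time interval, $\bv(t)$ can be used at almost every fixed time $t$.
This determines the \emph{pointwise} derivative of the kinetic energy. Whatever
is lost in this way is singular in time, and so it plays no role when the stress
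power is compared with an \emph{integrable} function
(Theorem~\ref{thm:tool}). Such a comparison is all that we need, because the
limit of the material derivatives of $|\bF|^2$ turns out to be integrable.
A second simplification concerns the approximation. We only mollify the
velocity, in the spirit of Leray \cite{Ler}. Then $\bF$ solves an ordinary
differential equation and $\det\bF$ is given by Liouville's formula.

Several ingredients come from earlier work. The equation for $\bF$ and the plan of
deriving a transport inequality for the defect of $|\bF|^2$ are those of
\cite{Mas,BLLM,BLM}. Proposition~\ref{prop:transport} belongs to the theory of
DiPerna and Lions \cite{DL}, and Proposition~\ref{prop:matrix} is a pointwise form
of estimates made in \cite{BLLM,BLM}. Truncation followed by monotone convergence,
which we use in Step~1 of Subsection~\ref{sec:compact}, appears in
\cite[Sect.~3.4]{BLM}. Removing the pressure by a localized Biot--Savart law is
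familiar from the regularity theory for the Navier--Stokes equations
\cite{CLM,Kwon}; we need a symmetric version of it. Finally, Theorem~\ref{thm:tool}
is similar in spirit to M\"uller's comparison of distributional and pointwise
determinants \cite{Mul}. The only results that we use without proof are textbook
ones, the principal of which are listed in Subsection~\ref{sec:tools}.

The rest of this section contains the notation, the tools and the precise
statements. Theorem~\ref{thm:tool} is proved in Section~\ref{sec:tool} and
Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:ext} discusses
the scope of the method.

\subsection{Basic notation}

We write $(\nabla\bv)_{ij}=\partial_jv_i$,
$\Diver(\bA\otimes\bv)=\sum_j\partial_j(v_j\bA)$, $\bA:\bB=\tr(\bA^T\bB)$ and
$|\bA|^2=\bA:\bA$. The same symbols are used for spaces of scalar, vector and
matrix functions, and $\|\cdot\|_q$ is the $L^q$ norm in the space variable.
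The spaces $H=L^2_{\boldsymbol n,\diver}$ and $V=W^{1,2}_{\boldsymbol 0,\diver}$
are the closures of the solenoidal fields from $C_c^\infty(\Omega)$ in $L^2$ and in
$W^{1,2}$, and $\|\bw\|_V:=\|\nabla\bw\|_2$. As $\Omega$ is Lipschitz, $V$ consists
of all solenoidal fields in $W_0^{1,2}(\Omega)$. We put
\[
\cW:=\{\bw\in L^2(0,T;V);\ \partial_t\bw\in L^2(0,T;V^*)\}\subset C([0,T];H).
\]
Elements of $H$ are extended by zero, which makes them solenoidal in $\R^3$.

We fix an even function $\eta\ge0$ of unit integral, smooth and compactly
supported in the open unit ball, and set $\eta_k(x):=k^3\eta(kx)$. Convolutions act
in space only. We also fix an open ball $U$ containing all points at distance at most
$1$ from $\Omega$, and set $U_T:=(0,T)\times U$. Functions on $U$ are extended by zero.

Let $\cD:=C_c^\infty((-\infty,T)\times\R^3)$. For $\bu,z\in L^2(U_T)$,
$g\in L^1(U_T)$ and $z_0\in L^1(U)$, where $z$, $g$, $z_0$ take values in some
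$\R^n$, the notation
\[
\cT_{\bu}z=g,\qquad z(0)=z_0
\]
stands for the weak form of $\partial_tz+\diver(z\otimes\bu)=g$, namely
\begin{equation}\label{eq:weakT}
-\int_{U_T}z\,(\partial_t\varphi+\bu\cdot\nabla\varphi)-\int_Uz_0\,\varphi(0)
=\int_{U_T}g\,\varphi\qquad\text{for all }\varphi\in\cD.
\end{equation}
Subsequences are not relabeled.

\subsection{Mathematical tools}\label{sec:tools}

We rely on the following classical facts.
\begin{itemize}
\item[(a)] \emph{Stokes problem} \cite[Ch.~III, \S1]{Tem}. For $\bw_0\in H$ and
$\bg\in L^2(0,T;V^*)$ there is a unique $\bw\in\cW$ with $\bw(0)=\bw_0$ and
$\langle\partial_t\bw,\bz\rangle+\nu\int_\Omega\nabla\bw:\nabla\bz=\langle\bg,\bz\rangle$
for all $\bz\in V$ and a.a.\ $t$. The map $(\bw_0,\bg)\mapsto\bw$ is linear and
bounded.
\item[(b)] \emph{Aubin--Lions lemma} \cite[Ch.~III, \S2]{Tem}. A sequence bounded
in $L^\infty(0,T;H)\cap L^2(0,T;V)$, with time derivatives bounded in
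$L^{4/3}(0,T;V^*)$, is precompact in $L^2(0,T;H)$, and hence in $L^4(0,T;H)$.
\item[(c)] \emph{Schaefer's theorem} \cite[Thm.~11.3]{GT}. A continuous compact map
$\mathcal S$ of a Banach space into itself has a fixed point if the solutions of
$x=\lambda\mathcal S(x)$, $\lambda\in[0,1]$, form a bounded set.
\item[(d)] \emph{Newtonian potential} \cite[Thm.~9.9]{GT}. Let
$\Gamma(x):=1/(4\pi|x|)$ and $z\in L^2(\Omega)$. Then $-\Delta(\Gamma*z)=z$ and
$\|\Gamma*z\|_{W^{2,2}(\Omega)}\le C\|z\|_2$.
\item[(e)] \emph{Commutator lemma} \cite[Lemma~II.1]{DL}. If
$\bv\in L^2(0,T;V)$ and $z\in L^2(U_T)$, then
$\bv\cdot\nabla(\eta_j*z)-\eta_j*\diver(z\bv)\to0$ in $L^1((0,T)\times\R^3)$ as
$j\to\infty$.
\end{itemize}

The first proposition collects the usual consequences of (e).

\begin{prop}[Transport equation]\label{prop:transport}
Let $\bv\in L^2(0,T;V)$ and $\cT_{\bv}z=g$, $z(0)=z_0$.
\begin{itemize}
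\item[(i)] We have $z\in C([0,T];L^1(U))$, with value $z_0$ at $t=0$.
\item[(ii)] If $z\in L^4(U_T)$, $g\in L^{4/3}(U_T)$ and $z_0\in L^2(U)$, then
$z\in C([0,T];L^2(U))$ and, for every quadratic form $\beta$,
\begin{equation}\label{eq:chain}
\cT_{\bv}\beta(z)=\nabla\beta(z)\cdot g,\qquad \beta(z)(0)=\beta(z_0).
\end{equation}
\item[(iii)] If $z\ge0$ is scalar, $z_0=0$ and $g\le Lz$ with
$0\le L\in L^1(U_T)$, then $z=0$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:weakT} and (e), the functions $z^j:=\eta_j*z$ belong to
$W^{1,1}((0,T)\times\R^3)$ and satisfy
$\partial_tz^j+\bv\cdot\nabla z^j=g^j$ and $z^j(0)=\eta_j*z_0$, where $g^j\to g$ in
$L^1$. The chain rule for $|z^j-z^l|$ and $\diver\bv=0$ give
\[
\sup_t\|z^j(t)-z^l(t)\|_1\le\|z^j(0)-z^l(0)\|_1+\int_0^T\|g^j-g^l\|_1,
\]
and (i) follows. The chain rule for $\beta(z^j)$ gives, as $j\to\infty$,
\eqref{eq:chain} for every $\beta\in C^1$ with bounded gradient and $\beta(0)=0$.

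If $\beta$ is quadratic, apply this to $\beta(z)\zeta(z/m)$, where
$\zeta\in C_c^\infty(\R^n)$ equals $1$ near the origin. The gradients of these functions
are bounded by $C|z|$ uniformly in $m$, so dominated convergence yields
\eqref{eq:chain}. By (i), both $z$ and $|z|^2$ are continuous in time with values
in $L^1(U)$. Thus $z$ is weakly continuous in $L^2(U)$ with continuous norm, which
proves (ii).

For (iii), take $\beta(s)=\ln(1+s/\delta)$, continued linearly to $s<0$, and test
functions that do not depend on $x\in U$. We obtain
\[
\int_U\ln\Big(1+\frac{z(t)}\delta\Big)=\int_0^t\!\!\int_U\frac g{\delta+z}\le\int_{U_T}L .
\]
Letting $\delta\to0+$ shows that $z(t)=0$.
\end{proof}

The algebraic structure of the model enters through one inequality. For
$\bA,\bF\in\R^{3\times3}$ define
\begin{equation}\label{eq:MS}
\bM(\bA,\bF):=\bA\bF-\tfrac12(\bF\bF^T\bF-\bF),\qquad
\bS(\bA,\bF):=\nu\bA+\bF\bF^T .
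\end{equation}

\begin{prop}[Matrix inequality]\label{prop:matrix}
For all $\bA,\bA',\bF,\bF'\in\R^{3\times3}$,
\begin{multline*}
\big(\bM(\bA',\bF')-\bM(\bA,\bF)\big):(\bF'-\bF)\\
\le\big(\bS(\bA',\bF')-\bS(\bA,\bF)\big):(\bA'-\bA)
+\Big(\frac12+|\bA|+\frac{|\bF|^2}{4\nu}\Big)|\bF'-\bF|^2 .
\end{multline*}
\end{prop}

\begin{proof}
The derivative of $\bF\mapsto\bF\bF^T\bF$ in any direction $\bE$, multiplied by
$\bE$, equals $|\bF\bE^T|^2+\tr\big((\bE^T\bF)^2\big)+|\bE^T\bF|^2\ge0$. Hence this
map is monotone, and with $\bE:=\bF'-\bF$ the left-hand side is at most
\[
(\bA'-\bA):(\bE\bF'^T)+(\bA\bE):\bE+\tfrac12|\bE|^2 .
\]
Now insert $\bE\bF'^T=\bF'\bF'^T-\bF\bF^T-\bF\bE^T$ and use
\[
|(\bA'-\bA):(\bF\bE^T)|\le\nu|\bA'-\bA|^2+\frac{|\bF|^2|\bE|^2}{4\nu}.\qedhere
\]
\end{proof}

\subsection{Formulation of the main results}

The following is \cite[Theorem~1.6]{BLM}.

\begin{thm}\label{thm:main}
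Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and let
$T,G,\tau,\rho,\nu\in(0,\infty)$. Suppose that $\bff\in L^2(0,T;V^*)$, $\bv_0\in H$,
and that $\bF_0\in L^2(\Omega)$ satisfies $\det\bF_0>0$ a.e.\ and
$\ln\det\bF_0\in L^1(\Omega)$. Then there are $\bv$, $\bF$, $\bB$ with
\begin{gather*}
\bv\in C_{weak}([0,T];H)\cap L^2(0,T;V),\qquad\partial_t\bv\in L^{4/3}(0,T;V^*),\\
\bB\in C([0,T];L^1(\Omega))\cap L^2(Q_T),\qquad
\partial_t\bB\in L^1(0,T;(W^{1,4}(\Omega))^*),\\
\bB=\bF\bF^T\quad\text{and}\quad\det\bF>0\quad\text{a.e.\ in }Q_T,
\end{gather*}
which satisfy, for a.a.\ $t\in(0,T)$, all $\bw\in V$ and all $\bA\in W^{1,4}(\Omega)$,
\begin{gather}
\rho\langle\partial_t\bv,\bw\rangle
+\int_\Omega(2\nu\bD+G\bB-\rho\,\bv\otimes\bv):\nabla\bw=\langle\bff,\bw\rangle,
\label{eq:weakv}\\
\langle\partial_t\bB,\bA\rangle=\int_\Omega(\bB\otimes\bv):\nabla\bA
+\int_\Omega\Big(\nabla\bv\bB+\bB(\nabla\bv)^T-\frac{\bB^2-\bB}\tau\Big):\bA,
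\label{eq:weakB}
\end{gather}
and which attain the initial data in the sense that
\begin{equation}\label{eq:init}
\lim_{t\to0+}\big(\|\bv(t)-\bv_0\|_2+\|\bF(t)-\bF_0\|_2+\|\bB(t)-\bB_0\|_1\big)=0 .
\end{equation}
\end{thm}

The next statement takes over the role of the theorem on biting limits
\cite[Theorem~1.7]{BLM}. It applies directly to the momentum equation, convective
term included.

\begin{thm}\label{thm:tool}
Let $\bff\in L^2(0,T;V^*)$. Suppose that $\bv_k\in\cW$, $\bu_k:=\eta_k*\bv_k$ and
$\bB_k\in L^2(U_T)$ satisfy, for all $\bw\in V$ and a.a.\ $t$,
\begin{equation}\label{eq:vk}
\langle\partial_t\bv_k,\bw\rangle+\nu\int_\Omega\nabla\bv_k:\nabla\bw
+\int_U(\bB_k-\bu_k\otimes\bu_k):\nabla(\eta_k*\bw)=\langle\bff,\bw\rangle .
\end{equation}
Suppose also that $\bv_k$ is bounded in $L^\infty(0,T;H)$, that $\bv_k\wto\bv$ in
$L^2(0,T;V)$ and that $\bB_k\wto\overline\bB$ in $L^2(U_T)$.
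\begin{itemize}
\item[(i)] Both $\bv_k$ and $\bu_k$ converge to $\bv$ strongly in $L^4(0,T;L^2(U))$,
$\nabla\bu_k\wto\nabla\bv$ in $L^2(U_T)$, and $\partial_t\bv_k\wto\partial_t\bv$ in
$L^{4/3}(0,T;V^*)$. For a.a.\ $t$ and all $\bw\in V$,
\begin{equation}\label{eq:vlim}
\langle\partial_t\bv,\bw\rangle
+\int_\Omega(\nu\nabla\bv+\overline\bB-\bv\otimes\bv):\nabla\bw=\langle\bff,\bw\rangle .
\end{equation}
\item[(ii)] If $g_k,g\in L^1(Q_T)$, $g_k\to g$ in the sense of distributions in
$Q_T$, and
\[
g_k\le(\nu\nabla\bu_k+\bB_k):\nabla\bu_k\quad\text{a.e.\ in }Q_T,
\]
then $g\le(\nu\nabla\bv+\overline\bB):\nabla\bv$ a.e.\ in $Q_T$.
\end{itemize}
\end{thm}

Note that the sequence $g_k$ need not be equi-integrable. What matters is that its
limit is an integrable function.

\section{Proof of Theorem~\ref{thm:tool}}\label{sec:tool}

Part (i) is routine. Since
\[
\|\bu_k\otimes\bu_k\|_2\le\|\bv_k\|_4^2\le C\|\bv_k\|_2^{1/2}\|\nabla\bv_k\|_2^{3/2},
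\]
the sequence $\bu_k\otimes\bu_k$ is bounded in $L^{4/3}(0,T;L^2(U))$. By
\eqref{eq:vk}, $\partial_t\bv_k$ is then bounded in $L^{4/3}(0,T;V^*)$. The asserted
convergences follow from (b) and the properties of mollifiers. They imply
\begin{equation}\label{eq:conv}
\bu_k\otimes\bu_k\wto\bv\otimes\bv\quad\text{in }L^{4/3}(0,T;L^2(U)),
\end{equation}
and \eqref{eq:vlim} is the limit of \eqref{eq:vk}.

For part (ii) we fix $\psi\in C_c^\infty(\Omega)$; constants may depend on it. As a
solenoidal substitute for $\psi^2\bw$ we use
\[
K\bw:=\curl\big(\psi\,\Gamma*(\psi\curl\bw)\big),\qquad\bw\in V,
\]
and we denote the error in the gradient by $R\bw:=\nabla K\bw-\psi^2\nabla\bw$.

\begin{lem}\label{lem:K}
The operator $K:V\to V$ is bounded and, for all $\bw,\bz\in V$,
\[
\int_\Omega K\bw\cdot\bz=\int_\Omega\bw\cdot K\bz,\qquad
\|K\bw\|_2+\|R\bw\|_2\le C\|\bw\|_2 .
\]
\end{lem}

\begin{proof}
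Let $\ba:=\Gamma*(\psi\curl\bw)=\curl\Gamma*(\psi\bw)-\Gamma*(\nabla\psi\times\bw)$.
Using $\curl\curl=-\Delta+\nabla\diver$ and $\diver(\psi\bw)=\nabla\psi\cdot\bw$, we find
\[
K\bw-\psi^2\bw=\nabla\psi\times\ba+\psi\nabla\Gamma*(\nabla\psi\cdot\bw)
-\psi\curl\Gamma*(\nabla\psi\times\bw).
\]
By (d), the $W^{1,2}$ norm of the right-hand side is at most $C\|\bw\|_2$. This
gives all the bounds, and $K\bw\in V$ because it is solenoidal and compactly
supported in $\Omega$. Finally,
$\int_\Omega K\bw\cdot\bz=\int_\Omega\big(\Gamma*(\psi\curl\bw)\big)\cdot\psi\curl\bz$
is symmetric in $\bw$ and $\bz$.
\end{proof}

The second part of the next lemma is our replacement for the energy equality.

\begin{lem}\label{lem:diff}
Let $\bw\in L^2(0,T;V)$, $\partial_t\bw\in L^1(0,T;V^*)$ and
$q:=\frac12\int_\Omega\bw\cdot K\bw$. Denote by $q'$ the distributional derivative
of $q$ in $(0,T)$.
\begin{itemize}
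\item[(i)] If $\bw\in\cW$, then $q'=\langle\partial_t\bw,K\bw\rangle$.
\item[(ii)] If $q'\le r$ for some $r\in L^1(0,T)$, then
$\langle\partial_t\bw,K\bw\rangle\le r$ a.e.\ in $(0,T)$.
\end{itemize}
\end{lem}

\begin{proof}
As $K$ is symmetric, for every $s>0$ and a.a.\ $t\in(0,T-s)$ we have
\begin{equation}\label{eq:quot}
\frac{q(t+s)-q(t)}s
=\Big\langle\frac1s\int_t^{t+s}\partial_t\bw,\ K\frac{\bw(t+s)+\bw(t)}2\Big\rangle .
\end{equation}
If $\bw\in\cW$, the two factors on the right converge in $L^2_{loc}(0,T;V^*)$ and
$L^2_{loc}(0,T;V)$ as $s\to0+$, which gives (i).

In case (ii), $q(t)-\int_0^tr$ agrees a.e.\ with a nonincreasing function, so the
left-hand side of \eqref{eq:quot} is at most $\frac1s\int_t^{t+s}r$ for a.a.\ $t$.
Translations are continuous in $L^2(0,T;V)$, hence there are $s_n\to0+$ such that
$\bw(t+s_n)\to\bw(t)$ in $V$ for a.a.\ $t$. We let $n\to\infty$ at those $t$ which
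are also Lebesgue points of $\partial_t\bw$ and of $r$.
\end{proof}

We now take $\bw=K\bv_k$ in \eqref{eq:vk}. Write
$\nabla(\eta_k*K\bv_k)=\psi^2\nabla\bu_k+\bP_k$, so that $\bP_k=\eta_k*R\bv_k+\bC_k$
with
\[
\bC_k(x):=\int_{\R^3}\eta_k(x-y)\big(\psi^2(y)-\psi^2(x)\big)\nabla\bv_k(y)\,dy .
\]
Since $\psi^2$ is Lipschitz, $\|\bC_k\|_2\le Ck^{-1}\|\nabla\bv_k\|_2$. Integrating by
parts, and noting that $\int|x||\nabla\eta_k|$ does not depend on $k$, we also get
$\|\bC_k\|_2\le C\|\bv_k\|_2\le C$. Hence $\bC_k\to\bO$ in $L^4(0,T;L^2(U))$. Together
with Lemma~\ref{lem:K} and part (i), this shows that
\begin{equation}\label{eq:rem}
R\bv_k\to R\bv\quad\text{and}\quad\bP_k\to R\bv\qquad\text{strongly in }L^4(0,T;L^2(U)).
\end{equation}
Put $q_k:=\frac12\int_\Omega\bv_k\cdot K\bv_k$. By Lemma~\ref{lem:diff}(i) and the identity
\[
\int_\Omega\psi^2(\bu_k\otimes\bu_k):\nabla\bu_k=-\frac12\int_\Omega|\bu_k|^2\bu_k\cdot\nabla\psi^2,
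\]
the result of the testing is
\begin{equation}\label{eq:qk}
q_k'+\int_\Omega\psi^2\big(\nu|\nabla\bv_k|^2+\bB_k:\nabla\bu_k\big)=\ell_k,
\end{equation}
where
\begin{align*}
\ell_k:={}&\langle\bff,K\bv_k\rangle-\nu\int_\Omega\nabla\bv_k:R\bv_k\\
&-\int_U(\bB_k-\bu_k\otimes\bu_k):\bP_k-\frac12\int_\Omega|\bu_k|^2\bu_k\cdot\nabla\psi^2 .
\end{align*}
By part (i), \eqref{eq:conv} and \eqref{eq:rem}, each term of $\ell_k$ pairs a weakly
convergent factor with a strongly convergent one. Thus $\ell_k$ converges weakly in
$L^1(0,T)$ to
\[
\ell:=\langle\bff,K\bv\rangle-\int_\Omega(\nu\nabla\bv+\overline\bB-\bv\otimes\bv):R\bv
-\frac12\int_\Omega|\bv|^2\bv\cdot\nabla\psi^2 .
\]
Also $q_k\to q:=\frac12\int_\Omega\bv\cdot K\bv$ in $L^1(0,T)$. Jensen's inequality gives
\[
\int_\Omega\psi^2|\nabla\bu_k|^2\le\int_\Omega(\eta_k*\psi^2)|\nabla\bv_k|^2
\le\int_\Omega\psi^2|\nabla\bv_k|^2+\frac Ck\|\nabla\bv_k\|_2^2 .
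\]
So \eqref{eq:qk} and the assumption on $g_k$ imply
$q_k'+\int_\Omega\psi^2g_k\le\ell_k+\frac Ck\|\nabla\bv_k\|_2^2$, and in the limit
\[
q'\le\ell-\int_\Omega\psi^2g\qquad\text{in the sense of distributions in }(0,T).
\]
The right-hand side is integrable. Therefore Lemma~\ref{lem:diff}(ii) yields
\begin{equation}\label{eq:one}
\langle\partial_t\bv,K\bv\rangle\le\ell-\int_\Omega\psi^2g\qquad\text{a.e.\ in }(0,T).
\end{equation}
On the other hand, $\bv(t)\in V\subset L^4(\Omega)$ for a.a.\ $t$. At such a time we may take
$\bw=K\bv(t)$ in \eqref{eq:vlim} and treat the convective term as above. This gives
\begin{equation}\label{eq:two}
\langle\partial_t\bv,K\bv\rangle
=\ell-\int_\Omega\psi^2(\nu\nabla\bv+\overline\bB):\nabla\bv\qquad\text{a.e.\ in }(0,T).
\end{equation}
Comparing \eqref{eq:one} with \eqref{eq:two}, we see that
\[
\int_{Q_T}\theta(t)\psi^2(x)\big(g-(\nu\nabla\bv+\overline\bB):\nabla\bv\big)\le0
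\]
for all $\psi\in C_c^\infty(\Omega)$ and all non-negative $\theta\in C_c^\infty(0,T)$.
To finish the proof, let $\theta\psi^2$ run through an approximate identity centered at a
Lebesgue point of the last factor. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

If time is measured in units of $\tau$ and length in units of $\tau\sqrt{G/\rho}$, the
problem keeps its form, with $\rho=G=\tau=1$, viscosity $\nu/(G\tau)$ and a rescaled
force. We may therefore assume that $\rho=G=\tau=1$. We also extend $\bF_0$ to $U$ by
setting $\bF_0:=\bI$ in $U\setminus\Omega$.

Subsection~\ref{sec:F} reduces the theorem to a problem for $(\bv,\bF)$. Approximate
solutions are constructed in Subsection~\ref{sec:approx}, and the three remaining
subsections are concerned with their limit.

\subsection{Reduction to an evolutionary equation for \texorpdfstring{$\bF$}{F}}\label{sec:F}

Recall the function $\bM$ from \eqref{eq:MS}.

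\begin{thm}\label{thm:F}
For data as above, there are $\bv\in C_{weak}([0,T];H)\cap L^2(0,T;V)$ with
$\partial_t\bv\in L^{4/3}(0,T;V^*)$ and $\bF\in L^4(U_T)$ such that
\eqref{eq:vlim} holds with $\overline\bB=\bF\bF^T$ and
\begin{equation}\label{eq:F}
\cT_{\bv}\bF=\bM(\nabla\bv,\bF),\qquad\bF(0)=\bF_0 .
\end{equation}
Moreover, $\bF=\bI$ in $(0,T)\times(U\setminus\Omega)$, $\det\bF>0$ a.e.,
$\ln\det\bF\in L^\infty(0,T;L^1(U))$, and $\|\bv(t)-\bv_0\|_2\to0$ as $t\to0+$.
\end{thm}

Let us deduce Theorem~\ref{thm:main}. Set $\bB:=\bF\bF^T\in L^2(U_T)$. Equation
\eqref{eq:vlim} is the same as \eqref{eq:weakv}, because
$\int_\Omega(\nabla\bv)^T:\nabla\bw=0$ for $\bv,\bw\in V$. Since
$\bM(\nabla\bv,\bF)\in L^{4/3}(U_T)$, Proposition~\ref{prop:transport} shows that
$\bF\in C([0,T];L^2(U))$ with $\bF(0)=\bF_0$. Hence $\bB\in C([0,T];L^1(U))$ and
\eqref{eq:init} holds. Applying \eqref{eq:chain} to the entries of $\bF\bF^T$, we obtain
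\[
\cT_{\bv}\bB=\nabla\bv\bB+\bB(\nabla\bv)^T-(\bB^2-\bB).
\]
The set $U\setminus\Omega$, where $\bB=\bI$ and $\bv=\boldsymbol0$, contributes nothing
to the weak form of this equation. Thus \eqref{eq:weakB} holds in the sense of
distributions in time for every $\bA\in C^\infty(\overline\Omega)$. Such $\bA$ are dense
in $W^{1,4}(\Omega)\subset L^\infty(\Omega)$, and the right-hand side of
\eqref{eq:weakB} is bounded by
$C(1+\|\nabla\bv\|_2^2+\|\bB\|_2^2)\|\bA\|_{W^{1,4}}$. It follows that
$\partial_t\bB\in L^1(0,T;(W^{1,4}(\Omega))^*)$ and that \eqref{eq:weakB} holds as
stated. It remains to prove Theorem~\ref{thm:F}.

\subsection{Approximation and a~priori estimates}\label{sec:approx}

For fixed $k$ we look for $\bv_k\in\cW$ with $\bv_k(0)=\bv_0$ which solves \eqref{eq:vk} with
$\bu_k=\eta_k*\bv_k$ and $\bB_k=\bF_k\bF_k^T$, where
\begin{equation}\label{eq:Fk}
\cT_{\bu_k}\bF_k=\bM_k:=\bM(\nabla\bu_k,\bF_k),\qquad\bF_k(0)=\bF_0 .
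\end{equation}

\emph{The elastic equation.} Given $\tilde\bv\in L^4(0,T;H)$, put
$\bu:=\eta_k*\tilde\bv$. This field is solenoidal, it vanishes at distance $1/k$ or more
from $\Omega$, and $\|\bu(t)\|_{C^2}\le C(k)\|\tilde\bv(t)\|_2$. For $y\in U$
consider the ordinary differential equations
\begin{equation}\label{eq:ode}
\begin{aligned}
\partial_tX&=\bu(t,X),& X(0,y)&=y,\\
\partial_t\Phi&=\bM(\nabla\bu(t,X),\Phi),\qquad&\Phi(0,y)&=\bF_0(y).
\end{aligned}
\end{equation}
The maps $X(t,\cdot)$ are volume-preserving diffeomorphisms of $U$. The identity
\begin{equation}\label{eq:Phi}
\partial_t|\Phi|^2=2\nabla\bu(t,X):\Phi\Phi^T-|\Phi\Phi^T|^2+|\Phi|^2
\end{equation}
shows that $\Phi$ exists on $[0,T]$ and that
\begin{equation}\label{eq:Phibound}
|\Phi(t,y)|^2\le|\bF_0(y)|^2\exp\int_0^T\big(1+2\|\nabla\bu\|_\infty\big).
\end{equation}
Being a continuous function of $(t,y,\bF_0(y))$, it is measurable. Define
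$\bF(t,X(t,y)):=\Phi(t,y)$ and $\bB:=\bF\bF^T$. Integration of \eqref{eq:Phi} gives
\begin{equation}\label{eq:elastic}
\|\bF(t)\|_2^2+\int_0^t\|\bB\|_2^2=\|\bF_0\|_2^2+\int_0^t\!\!\int_U\big(2\bB:\nabla\bu+|\bF|^2\big).
\end{equation}
As $|\bF|^4=(\tr\bB)^2\le3|\bB|^2$, we get $\bF\in L^4(U_T)$. Next, let $\beta\in C^1$
satisfy $|\nabla\beta(\bA)|\le C(1+|\bA|)$. Integrating
$\partial_t[\beta(\Phi)\varphi(t,X)]$ over $U_T$ and changing variables, we obtain
\begin{equation}\label{eq:renorm}
\cT_{\bu}\beta(\bF)=\nabla\beta(\bF):\bM(\nabla\bu,\bF),\qquad\beta(\bF)(0)=\beta(\bF_0).
\end{equation}
For linear $\beta$ this is the equation required in \eqref{eq:Fk}.

\smallskip
\emph{The fixed point.} Let $\mathcal S(\tilde\bv)\in\cW$ be the solution of the Stokes
problem (a) with initial value $\bv_0$ and right-hand side
\[
\langle\bg,\bw\rangle:=\langle\bff,\bw\rangle
-\int_\Omega\big(\eta_k*(\bB-\bu\otimes\bu)\big):\nabla\bw .
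\]
Since $\eta$ is even, a fixed point of $\mathcal S$ solves \eqref{eq:vk}. Observe that
\[
(\eta_k*\bB)(t,x)=\int_U\eta_k\big(x-X(t,y)\big)\,(\Phi\Phi^T)(t,y)\,dy .
\]
By Gronwall's lemma applied to \eqref{eq:ode}, $X(t,y)$ and $\Phi(t,y)$ depend
continuously on $\tilde\bv\in L^4(0,T;H)$ for fixed $(t,y)$. By
\eqref{eq:Phibound} and dominated convergence, the map
$\tilde\bv\mapsto\eta_k*\bB\in L^2(Q_T)$ is therefore continuous and bounded on bounded
sets. The same is plainly true of $\tilde\bv\mapsto\bu\otimes\bu\in L^2(U_T)$. By (a) and
(b), $\mathcal S$ is a continuous compact map of $L^4(0,T;H)$ into itself.

Suppose that $\tilde\bv=\lambda\mathcal S(\tilde\bv)$ with $\lambda\in[0,1]$. Then
$\tilde\bv$ solves the Stokes problem with data $\lambda\bv_0$ and $\lambda\bg$. We test it
by $2\tilde\bv$ and add $\lambda$ times the time derivative of \eqref{eq:elastic}. The
terms with $\bB:\nabla\bu$ cancel and $\int_U(\bu\otimes\bu):\nabla\bu=0$, so
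\begin{equation}\label{eq:energy}
\frac d{dt}\big(\|\tilde\bv\|_2^2+\lambda\|\bF\|_2^2\big)+\nu\|\nabla\tilde\bv\|_2^2
+\lambda\|\bB\|_2^2\le\lambda\|\bF\|_2^2+\frac1\nu\|\bff\|_{V^*}^2 .
\end{equation}
Gronwall's lemma bounds $\tilde\bv$ in $L^\infty(0,T;H)$ uniformly in $\lambda$, and (c)
provides a fixed point $\bv_k$. We denote the associated objects by $\bu_k$, $X_k$,
$\Phi_k$, $\bF_k$ and $\bB_k$.

\smallskip
\emph{Uniform estimates.} From \eqref{eq:energy} with $\lambda=1$ we obtain, with $C$
independent of $k$,
\begin{gather}
\sup_t\big(\|\bv_k\|_2^2+\|\bF_k\|_2^2\big)+\int_0^T\big(\|\nabla\bv_k\|_2^2+\|\bF_k\|_4^4\big)\le C,
\label{eq:apriori}\\
\|\bv_k(t)\|_2^2+\|\bF_k(t)\|_2^2\le\|\bv_0\|_2^2+\|\bF_0\|_2^2+C\int_0^t\big(1+\|\bff\|_{V^*}^2\big).
\label{eq:nearzero}
\end{gather}
The equation for $\Phi_k$ reads
$\partial_t\Phi_k=\big(\nabla\bu_k(t,X_k)+\frac12(\bI-\Phi_k\Phi_k^T)\big)\Phi_k$, and
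Liouville's formula gives
\[
\det\Phi_k(t,y)=\det\bF_0(y)\,\exp\Big(\frac12\int_0^t\big(3-|\Phi_k(s,y)|^2\big)\,ds\Big).
\]
Consequently,
\begin{equation}\label{eq:det}
\det\bF_k>0\ \text{ a.e.\ in }U_T,\qquad\sup_t\|\ln\det\bF_k(t)\|_1\le C .
\end{equation}
Finally, since $\bM(\bO,\bI)=\bO$,
\begin{equation}\label{eq:outside}
\bF_k=\bI\ \text{ and }\ \bM_k=\bO\quad\text{at all $x\in U$ with }
\operatorname{dist}(x,\Omega)>1/k .
\end{equation}

\subsection{Weak limits as \texorpdfstring{$k\to\infty$}{k tends to infinity}}

By \eqref{eq:apriori}, along a subsequence,
\begin{align*}
\bv_k&\wto\bv\ \text{ in }L^2(0,T;V),&\bF_k&\wto\bF\ \text{ in }L^4(U_T),\\
\bB_k&\wto\overline\bB\ \text{ in }L^2(U_T),&\bM_k&\wto\overline\bM\ \text{ in }L^{4/3}(U_T).
\end{align*}
Theorem~\ref{thm:tool} applies. In particular $\bv$ solves \eqref{eq:vlim}. As
$\bv\in L^\infty(0,T;H)$ and $\bv_k\wto\bv$ in $W^{1,4/3}(0,T;V^*)$, we have
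$\bv\in C_{weak}([0,T];H)$ and $\bv(0)=\bv_0$. Since $\bu_k\to\bv$ in $L^2(U_T)$, the
limit of \eqref{eq:Fk} is
\begin{equation}\label{eq:Fbar}
\cT_{\bv}\bF=\overline\bM,\qquad\bF(0)=\bF_0 .
\end{equation}
By \eqref{eq:outside} and $|\partial\Omega|=0$, we have $\bF=\bI$ and $\overline\bM=\bO$
a.e.\ in $U_T\setminus Q_T$. Lastly,
\begin{equation}\label{eq:defect}
h_k:=|\bF_k|^2\wto h:=\tr\overline\bB,\qquad
|\bF_k-\bF|^2\wto e:=h-|\bF|^2\ge0\qquad\text{in }L^2(U_T).
\end{equation}

\subsection{Compactness of \texorpdfstring{$\{\bF_k\}$ in $L^2(U_T)$}{F in L2}}\label{sec:compact}

By \eqref{eq:defect}, we have to show that $e=0$. Put $h_0:=|\bF_0|^2$. According to
\eqref{eq:renorm},
\begin{equation}\label{eq:hk}
\cT_{\bu_k}h_k=\sigma_k:=2\bM_k:\bF_k,\qquad h_k(0)=h_0 .
\end{equation}
Here $|\sigma_k|\le2|\nabla\bu_k|h_k+h_k^2+h_k$, so $\sigma_k$ is bounded in $L^1(U_T)$.
There are three steps.

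\medskip
\noindent\textbf{Step 1:} The limit of $\sigma_k$ is a function: there is
$\sigma\in L^1(U_T)$ such that $\int_{U_T}\sigma_k\varphi\to\int_{U_T}\sigma\varphi$ for
all $\varphi\in\cD$.

\medskip
\noindent\textbf{Step 2:} With $L:=\frac12+|\nabla\bv|+\frac1{4\nu}|\bF|^2\in L^2(U_T)$,
\begin{equation}\label{eq:source}
\sigma-2\overline\bM:\bF\le2Le\qquad\text{a.e.\ in }U_T .
\end{equation}

\noindent\textbf{Step 3:} The defect $e$ vanishes.

\begin{proof}[\bf Ad Step 1]
By \eqref{eq:hk} and the convergence of $h_k$ and $\bu_k$, the limit
$\Lambda(\varphi):=\lim_k\int_{U_T}\sigma_k\varphi$ exists for every $\varphi\in\cD$.
For $m=1,2,\dots$ and $s\ge0$ let $\beta_m(s):=ms/(m+s)$. The derivative
$\beta_m'(s)=m^2/(m+s)^2$ is at most $1$ and is nondecreasing in $m$, and
\[
\beta_m'(h_k)|\sigma_k|\le2m|\nabla\bu_k|+m^2+m .
\]
Along a diagonal subsequence we thus have $\beta_m'(h_k)|\sigma_k|\wto\gamma_m$ in
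$L^2(U_T)$ for every $m$. The functions $\gamma_m\ge0$ are nondecreasing in $m$ and
bounded in $L^1(U_T)$. By monotone convergence, $\gamma:=\sup_m\gamma_m$ is integrable.

By \eqref{eq:renorm}, $\cT_{\bu_k}\beta_m(h_k)=\beta_m'(h_k)\sigma_k$ with initial value
$\beta_m(h_0)$. We subtract this from \eqref{eq:hk}. Since
\[
0\le h_k-\beta_m(h_k)=\frac{h_k^2}{m+h_k}\le m^{-1/3}h_k^{4/3},
\]
and since $h_k^{4/3}$ is bounded in $L^{3/2}(U_T)$ and $\bu_k$ in $L^3(U_T)$ by
\eqref{eq:apriori}, the weak form \eqref{eq:weakT} gives
\[
\Big|\int_{U_T}\sigma_k\varphi\Big|\le\int_{U_T}\beta_m'(h_k)|\sigma_k||\varphi|
+C(\varphi)\big(m^{-1/3}+\|h_0-\beta_m(h_0)\|_1\big).
\]
Letting $k\to\infty$ and then $m\to\infty$, we get
$|\Lambda(\varphi)|\le\int_{U_T}\gamma|\varphi|$. So $\Lambda$ extends to a bounded
functional on $L^1(U_T;\gamma\,dx\,dt)$, and therefore
$\Lambda(\varphi)=\int_{U_T}\sigma\varphi$ for some $\sigma$ with $|\sigma|\le\gamma$.
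\end{proof}

\begin{proof}[\bf Ad Step 2]
Outside $Q_T$ the left-hand side of \eqref{eq:source} vanishes, by \eqref{eq:outside}.
In $Q_T$ we use Proposition~\ref{prop:matrix} with $\bA=\nabla\bv$, $\bA'=\nabla\bu_k$
and $\bF'=\bF_k$. After rearrangement, it says that
$g_k\le(\nu\nabla\bu_k+\bB_k):\nabla\bu_k$, where
\begin{align*}
g_k:={}&\tfrac12\sigma_k-\bM_k:\bF-L|\bF_k-\bF|^2+(\nu\nabla\bu_k+\bB_k):\nabla\bv\\
&-\bM(\nabla\bv,\bF):(\bF_k-\bF)+\bS(\nabla\bv,\bF):(\nabla\bu_k-\nabla\bv).
\end{align*}
The first term was dealt with in Step~1. Each of the others is the product of a weakly
convergent sequence and a fixed function from the dual Lebesgue space, and the two terms
in the second line have weak limit zero. Hence, in the sense of distributions,
\[
g_k\to g:=\tfrac12\sigma-\overline\bM:\bF-Le+(\nu\nabla\bv+\overline\bB):\nabla\bv\in L^1(Q_T).
\]
The conclusion of Theorem~\ref{thm:tool}(ii) is exactly \eqref{eq:source}.
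\end{proof}

\begin{proof}[\bf Ad Step 3]
By Step~1, the limit of \eqref{eq:hk} is $\cT_{\bv}h=\sigma$, $h(0)=h_0$. By
\eqref{eq:Fbar} and Proposition~\ref{prop:transport}(ii),
$\cT_{\bv}|\bF|^2=2\overline\bM:\bF$ with the same initial value. Therefore
\[
\cT_{\bv}e=\sigma-2\overline\bM:\bF\le2Le,\qquad e(0)=0,
\]
and Proposition~\ref{prop:transport}(iii) gives $e=0$.
\end{proof}

We have shown that $\bF_k\to\bF$ in $L^2(U_T)$, and so in $L^q(U_T)$ for all $q<4$. Since
$\nabla\bu_k\wto\nabla\bv$ in $L^2(U_T)$, it follows that $\overline\bB=\bF\bF^T$ and
$\overline\bM=\bM(\nabla\bv,\bF)$. Thus \eqref{eq:vlim} and \eqref{eq:Fbar} are the
equations claimed in Theorem~\ref{thm:F}.

\subsection{Positivity of \texorpdfstring{$\det\bF$}{det F} and the initial velocity}

Along a subsequence, $\bF_k\to\bF$ and $\bv_k\to\bv$ a.e.\ in $U_T$. By \eqref{eq:det},
$\det\bF\ge0$. Fatou's lemma, with the convention $|\ln0|=\infty$, gives
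$\|\ln\det\bF(t)\|_1\le C$ for a.a.\ $t$. In particular, $\det\bF>0$ a.e.

Fatou's lemma also shows that $(\bv,\bF)$ satisfies \eqref{eq:nearzero} for a.a.\ $t$.
The inequality extends to all $t$, because $\bv\in C_{weak}([0,T];H)$ and, by
Proposition~\ref{prop:transport}(ii), $\bF\in C([0,T];L^2(U))$. As
$\|\bF(t)\|_2\to\|\bF_0\|_2$ for $t\to0+$, we conclude that
$\limsup_{t\to0+}\|\bv(t)\|_2\le\|\bv_0\|_2$. Together with $\bv(t)\wto\bv_0$ in $H$,
this gives $\|\bv(t)-\bv_0\|_2\to0$. Theorems~\ref{thm:F} and~\ref{thm:main} are
proved. \qed

\section{Extensions}\label{sec:ext}

The proof also covers three-dimensional fluids with $n$ relaxation mechanisms of Giesekus
type, considered for $n=2$ in \cite{BLLM,BLM}. Let $\rho=1$, let the elastic stress be
$\sum_{i=1}^nG_i\bF_i\bF_i^T$, and let $\bF_i$ have relaxation time $\tau_i$. In
Subsection~\ref{sec:approx} one solves \eqref{eq:ode} for each $i$, with $\frac1{2\tau_i}$
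in place of $\frac12$ in $\bM$, and adds the elastic energies with weights $G_i$.
Step~1 applies to each $i$ separately. In Step~2 one uses
Proposition~\ref{prop:matrix} with $\nu/(nG_i)$ in place of $\nu$ and $\frac1{2\tau_i}$
in place of $\frac12$, multiplies by $G_i$ and sums over $i$. Step~3 then shows that the
weighted sum $\sum_iG_ie_i$ of the defects vanishes. The remaining arguments are unchanged.

The restriction on the dimension is used in \eqref{eq:conv} and in the admissibility of
$K\bv(t)$ in \eqref{eq:vlim}. We make no claim about the generalizations to dimensions
$d\ge4$ and to other dissipation laws given in \cite[Sect.~4]{BLM}. The theorem on biting
limits from \cite{BLM}, which is of independent interest, is bypassed here rather than
reproved.

\end{document}
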